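# Light branes are D-branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polchinski's formula for the tension and charge of a D-brane is derived from Dirichlet boundary conditions, although string theory only requires superconformal invariance. We remove the Dirichlet assumption. On a flat transverse torus with no cycles shorter than the string scale, every unitary superconformal boundary condition below a threshold tension is a collection of ordinary D-branes and antibranes. The threshold grows linearly with the size of the torus, which is the best possible rate. If the transverse space is non-compact, the conclusion holds for every brane of finite tension. The results are exact in $\alpha'$ and valid for any number of transverse dimensions.

**Keywords.** D-branes, boundary conformal field theory, tension, Ramond-Ramond charge, open-closed duality

## 1 Introduction

The cylinder calculation of Polchinski [1], reviewed by Bachas in section 4.3 of [2], gives the tension and the RR charge of a D$p$ brane,

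$$T_{Dp}^2=\rho_{Dp}^2=\frac{\pi}{\kappa_{10}^2}(4\pi^2\alpha')^{3-p}. \tag{1}$$

Its input is that the transverse coordinates obey Dirichlet conditions. Consistency asks for less, namely that the boundary preserve $N=1$ superconformal symmetry. There are solutions of this weaker condition that obey no linear gluing relation for the free fields, and some of them are stable [3]. Formula (1) does not tell us whether such objects can be lighter than a D$p$ brane, or have tensions between the multiples of $T_{Dp}$.

We consider type-II theory on $\mathbb R^{1,p}\times T^d\times\mathbb R^{9-p-d}$, with $p$ even in IIA and odd in IIB. The brane is Neumann along the first factor and Dirichlet along the last, which may be absent. Its boundary condition on $T^d$ is arbitrary, subject to the standard consistency conditions of section 2.1. The torus has any flat metric and any constant $B$-field. Let $\ell$ be the length of its shortest closed geodesic. A non-BPS D$(p+1)$ brane [4] wrapped on this geodesic has effective tension

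$$T_\star=\sqrt2\,\ell\,T_{D(p+1)}.$$

We prove two statements.

**(I)** *There is a numerical constant $\gamma>0$ such that, on any torus with $T_\star\ge T_{Dp}$, every brane of tension $T<\gamma T_\star$ has the boundary state of a finite collection of D$p$ branes and anti-D$p$ branes.*

**(II)** *If $T^d$ is replaced by $\mathbb R^d$, the same holds for every brane of finite tension, in the sense of section 4.2.*

Spacetime supersymmetry, stability and rationality are not assumed. The wrapped brane shows that $\gamma$ cannot exceed one, so (I) is optimal up to the value of this constant.

Earlier classifications rely on the special representation theory at small central charge. The case of one boson, with or without a fermion, is treated in [5, 6], and that of two non-compact bosons with $N=2$ worldsheet supersymmetry in [7]. Recent arguments for the completeness of the list for one non-compact boson [8, 9] include the bosonic $d=1$ analogue of (II). To our knowledge there is no classification for $d\ge2$ when only $N=1$ symmetry is preserved.

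Lower bounds on the tension are known more widely. The general bootstrap bounds [10, 11] need a gap in the closed-string spectrum, which a large torus does not have. Gannon and Rayhaun [8] have shown that the identity Cardy state is the lightest brane of a diagonal rational theory. Statement (I) holds in an open region of moduli space, and it determines the whole spectrum of tensions below the threshold.

The idea of the proof is mechanical. A brane that is not Dirichlet is under stress (section 2), and it transmits the same force through every hyperplane of a parallel family. It must therefore extend around the torus, which costs a tension proportional to $\ell$ (section 4). The difficulty is that the stress can be arbitrarily small, as it is for the marginal deformations of a brane-antibrane array [5]. All error terms must thus be proportional to the stress itself. This is achieved in section 3.

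## 2 General boundary conditions

### 2.1 Conventions and assumptions

We set $2\pi^2\alpha'=1$ and write $T^d=\mathbb R^d/\Lambda$, with volume $V$ and dual lattice $\Lambda^*$. A closed string with wavefunction $e^{2\pi ik\cdot x}$, $k\in\Lambda^*$, has left-moving weight $k^2/2$. An open string stretched along the vector $v$ has weight $v^2/2$. In these units $T_\star=\ell\,T_{Dp}$, and we define

$$\nu=T/T_{Dp}.$$

Only the torus part of the worldsheet theory, with $c=3d/2$, plays a role. Its left-moving currents and fermions $J^i,\psi^i$ have modes

$$[a^i_m,a^j_n]=m\,\delta^{ij}\delta_{m+n,0},\qquad \{\psi^i_r,\psi^j_{r'}\}=\delta^{ij}\delta_{r+r',0}.$$

The index $n$ is always an integer and $r$ half an odd integer. Right-movers carry a tilde, with signs such that the Dirichlet condition on the strip is $J=\tilde J$, $\psi=\tilde\psi$.

Call the unknown boundary condition $\mathcal B$, and let $D_x$ be an ordinary D$p$ brane at $x\in T^d$, used as a probe. We denote by $\mathcal H$ and $\mathcal H_x$ the NS spaces of $\mathcal B$–$\mathcal B$ and $\mathcal B$–$D_x$ strings before the GSO projection. We assume the following.

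- **Superconformal invariance.** The left- and right-moving energy-momentum tensors and supercurrents agree on the boundary.
- **Unitarity and locality.** $\mathcal H$ and $\mathcal H_x$ are Hilbert spaces with a unitary action of $L_n,G_r$. The free fields are hermitian and obey their canonical equal-time relations inside the strip. Boundary operators of $\mathcal B$ correspond one-to-one to states of $\mathcal H$ and have the usual operator products.
- **Open-closed duality** [12]. The cylinder diagrams between $\mathcal B$ and $D_x$, with or without insertions of $(-)^F$ or of free fields, converge absolutely and agree in the two channels.

On the strip, the matrix elements of a chiral field between energy eigenstates are plane waves, so they have boundary values. We may therefore define on $\mathcal B$ the operators

$$\lambda^i=\psi^i-\tilde\psi^i,\qquad j^i=J^i-\tilde J^i=\{G_{1/2},\lambda^i\}, \tag{2}$$

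where the last equality holds at worldsheet time zero. They measure the failure of the Dirichlet condition.

The letter $C$ stands for positive numerical constants that may change from line to line. They never depend on the brane, the torus, the probe position, the modulus of the cylinder or the mode numbers. Since $d\le 9$ they can also be taken independent of $d$.

### 2.2 The boundary state as an operator

The probe couples only to closed strings without winding, on which the $B$-field has no effect. Let $F_k$ be the left-moving NS Fock space built on $|k\rangle$. The NS-NS boundary state of the probe is

$$|D_x\rangle=V^{-1/2}\sum_k e^{2\pi ik\cdot x}|k\rangle\!\rangle,\qquad (a_n-\tilde a_{-n})|k\rangle\!\rangle=(\psi_r-i\tilde\psi_{-r})|k\rangle\!\rangle=0 .$$

Every NS-NS state of momentum $k$ and no winding can be written as $O|k\rangle\!\rangle$, with $O$ an operator on $F_k$. We define operators $S_k$ by

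$$\langle\mathcal B|\,O\,|k\rangle\!\rangle=\nu V^{-1/2}\,{\rm tr}(S_kO). \tag{3}$$

The tension is proportional to the disk partition function [13, 14], so $\langle0|S_0|0\rangle=1$. A D$p$ brane at the origin has $S_k=1$ for all $k$.

In the closed channel the modes of the operators (2) are $\lambda_r=\psi_r+i\tilde\psi_{-r}$ and $j_n=a_n-\tilde a_{-n}$. They act as

$$\lambda_rO|k\rangle\!\rangle=(\psi_rO\pm O\psi_r)|k\rangle\!\rangle,\qquad j_nO|k\rangle\!\rangle=[a_n,O]\,|k\rangle\!\rangle, \tag{4}$$

with the upper sign for bosonic $O$. In the same way the gluing conditions $\langle\mathcal B|(L_n-\tilde L_{-n})=\langle\mathcal B|(G_r+i\tilde G_{-r})=0$ become

$$[S_k,L_n]=[S_k,G_r]=0. \tag{5}$$

This is the familiar unfolding of a boundary into a topological line of the chiral theory, see e.g. [8].

For a unit vector $e$ let $\psi^e=e\cdot\psi$ and

$$\tau_e(k)=\langle k|S_k|k\rangle-\langle k|\psi^e_{1/2}\,S_k\,\psi^e_{-1/2}|k\rangle . \tag{6}$$

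Up to normalization this is the Fourier transform of the $ee$ component of the spacetime stress tensor of the brane [15]. Now $G_{-1/2}|k\rangle=k\cdot\psi_{-1/2}|k\rangle$, so by (5) the operator $S_k$ has the same eigenvalue on this state as on $|k\rangle$. Hence

$$\tau_e(k)=0\qquad\text{for } k\neq0 \text{ parallel to } e. \tag{7}$$

This is the known conservation law of the stress tensor [15, 16].

### 2.3 Positivity of the stress

Bringing chiral fields to a boundary and using positivity there is a standard way to bound reflection coefficients [17, 18]. We apply it to the whole of $F_0$.

A state $u\in F_0$ defines a left-moving field, whose boundary value on $\mathcal B$ is a state $Uu\in\mathcal H$. The right-moving copy of the field gives a state $\tilde Uu$. Both maps commute with $L_n$. We normalize the state $|0\rangle\in\mathcal H$ of the identity operator to one.

By level matching, the only state of $F_0\otimes|\tilde0\rangle$ that couples to $\langle\mathcal B|$ is the vacuum. Disk correlators of left-movers alone are therefore the same as for a Dirichlet brane, and likewise for right-movers. Thus $U$ and $\tilde U$ are isometries.

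Next let $u,u'$ be quasi-primary. The two-point function of the left-moving field $u$ with the conjugate of the right-moving field $u'$ is fixed by Möbius invariance, up to a constant. With both fields on the boundary this constant is $\langle\tilde Uu'|Uu\rangle$. With both at the centre of the disk it is $\langle u'|S_0|u\rangle$, by (3). The two normalizations agree, because both give $\langle u'|u\rangle$ for a Dirichlet brane. The equality extends to descendants by (5), so $S_0=\tilde U^\dagger U$. It follows that

$$\|S_0\|\le1,\qquad M\equiv1-\tfrac12(S_0+S_0^\dagger)=\tfrac12\Delta^\dagger\Delta\ge0,\qquad \Delta\equiv U-\tilde U . \tag{8}$$

In particular the real symmetric matrix

$$s_{ij}={\rm Re}\,\langle0|\psi^i_{1/2}M\psi^j_{-1/2}|0\rangle$$

is positive semidefinite, and ${\rm Re}\,\tau_e(0)=e^is_{ij}e^j$. We call its trace $s$ the stress of the brane. Since $\Delta\psi^i_{-1/2}|0\rangle$ is the state of the operator $\lambda^i$,

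$$s=0\quad\Longleftrightarrow\quad\lambda^i=j^i=0\ \text{ for all } i. \tag{9}$$

## 3 The cylinder with a probe

### 3.1 The two channels

Let $q=e^{-2\pi t}$, $\tilde q=e^{-2\pi/t}$ and $Q=\tilde q^{L_0}$. The cylinder without insertions is

$$Z(x,t)={\rm tr}_{\mathcal H_x}\,q^{L_0-c/24}=\frac\nu V\,\tilde q^{-c/24}\sum_ke^{2\pi ik\cdot x}\,{\rm tr}(S_kQ). \tag{10}$$

Now fix one direction in space, and suppress its index. For $r,n>0$ let $A_r$ and $A_n$ be the cylinder amplitudes with $\lambda_r\lambda_{-r}$ and $j_nj_{-n}$, respectively, inserted next to $\langle\mathcal B|$. By (4) these insertions replace $Q$ in (10) by $[\psi_r,\{\psi_{-r},Q\}]$ and $[a_n,[a_{-n},Q]]$. In terms of the occupation numbers $N_r=\psi_{-r}\psi_r$ and $N_n=a_{-n}a_n/n$,

$$
\begin{aligned}
A_r&=\frac\nu V\,\tilde q^{-c/24}\,(1+\tilde q^{\,r})\sum_ke^{2\pi ik\cdot x}\,{\rm tr}\Big(S_k\big[1-(1+\tilde q^{-r})N_r\big]Q\Big),\\
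A_n&=\frac\nu V\,\tilde q^{-c/24}\,n(1-\tilde q^{\,n})\sum_ke^{2\pi ik\cdot x}\,{\rm tr}\Big(S_k\big[1-(\tilde q^{-n}-1)N_n\big]Q\Big).
\end{aligned}\tag{11}
$$

Both traces vanish for $S_k=1$, as they should.

In the open channel these amplitudes are Fourier coefficients of thermal two-point functions. Let $P_E$ project on $L_0=E\ge0$ in $\mathcal H_x$. For $O=\lambda$ or $j$, let $\mu_O(E,E')\ge0$ be the squared Hilbert-Schmidt norm of $P_EOP_{E'}$. If the two insertions are separated by a fraction $u$ of the boundary circle, and $\bar E=uE+(1-u)E'$, then

$$
\begin{aligned}
A_r&=t\,q^{-c/24}\int_0^1du\,\sin(2\pi ru)\sum_{E,E'}\mu_\lambda(E,E')\,q^{\bar E},\\
A_n&=2t^2q^{-c/24}\int_0^1du\,\sin^2(\pi nu)\sum_{E,E'}\mu_j(E,E')\,q^{\bar E}.
\end{aligned}\tag{12}
$$

The powers of $t$ come from rescaling the cylinder. In the second line we subtracted the $n=0$ coefficient, which vanishes because $j_0|D_x\rangle=0$.

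There are no contact terms in (12). To see this, displace the two insertions slightly into the bulk. Since no boundary operator has negative weight, the two correlators are $O(1/u)$ and $O(1/u^2)$ near $u=0$, uniformly in the displacement, and similarly near $u=1$. The kernels cancel these singularities, so the displacement can be removed by dominated convergence.

As a check of signs and factors, take $\mathcal B$ to be Neumann in the chosen direction. Both (11) and (12) then give $A_r=2Z\coth(\pi r/t)$ and $A_n=2nZ\tanh(\pi n/t)$.

The amplitude $A_{1/2}$ is non-negative, and it controls all the others:

$$|A_r|\le2r\,A_{1/2},\qquad A_n\le4n^2t^2\,q^{-1/2-c/24}\,(1-\partial_t)\big(t^{-1}q^{c/24}A_{1/2}\big). \tag{13}$$

The first inequality follows from $|\sin m\theta|\le m|\sin\theta|$ for positive integer $m$. For the second we use (2). The operator $G_{1/2}$ lowers the energy by $\frac12$, and $\|G_{1/2}P_E\|^2\le2E$ because $\{G_{1/2},G_{-1/2}\}=2L_0$. Therefore

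$$\mu_j(E,E')\le4(E+\tfrac12)\,\mu_\lambda(E+\tfrac12,E')+4E'\,\mu_\lambda(E,E'-\tfrac12).$$

Shifting the summation variables gives

$$\sum\mu_j\,q^{\bar E}\le4q^{-1/2}\sum\mu_\lambda\,(E+E'+\tfrac12)\,q^{\bar E}.$$

Since $\sin\pi u\le\pi\min(u,1-u)$, we also have

$$\sin^2(\pi nu)\,(E+E'+\tfrac12)\le n^2\sin(\pi u)\,(\pi\bar E+\tfrac12).$$

Inserting these two bounds in (12), with $2\pi\bar E\,q^{\bar E}=-\partial_tq^{\bar E}$, proves (13).

### 3.2 A bound linear in the stress

We now show that there is a numerical constant $t_0\le\frac14$ such that, for every direction,

$$\int_{T^d}dx\,A_{1/2}(x,t_0)\le C\,\nu s . \tag{14}$$

The left-hand side involves $M$ at all oscillator levels, and the right-hand side only at level $\frac12$. We first reduce the problem to finitely many states, and then treat these using locality.

**Reduction to the lowest fermion modes.** For a function $O$ of the occupation numbers define $\langle O\rangle={\rm tr}_{F_0}(MOQ)$. By (8) this is a positive functional, finite on polynomials. Write $\int dx\,A_{r}=\nu\tilde q^{-c/24}\alpha_{r}$, and likewise for $A_n$. Only $k=0$ contributes to these integrals, and by (12) they are real. We may thus replace $S_0$ in (11) by its hermitian part $1-M$, which gives

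$$\alpha_r=(1+\tilde q^{\,r})\big\langle(1+\tilde q^{-r})N_r-1\big\rangle,\qquad \alpha_n=n(1-\tilde q^{\,n})\big\langle(\tilde q^{-n}-1)N_n-1\big\rangle. \tag{15}$$

Take $t\le1$. The exclusion principle, $0\le N_{1/2}\le1$, implies

$$0\le\alpha_{1/2}\le2\tilde q^{-1/2}\langle1\rangle,\qquad|\tilde q\,\partial_{\tilde q}\alpha_{1/2}|\le C\tilde q^{-1/2}\langle1+L_0\rangle. \tag{16}$$

Integrate (13) over $x$, and use $\partial_t=2\pi t^{-2}\tilde q\,\partial_{\tilde q}$ together with (16). The result is

$$|\alpha_r|\le4r\,\tilde q^{-1/2}\langle1\rangle,\qquad\alpha_n\le Cn^2t^{-1}\tilde q^{-1/2}\langle1+L_0\rangle .$$

Solving (15) for the occupation numbers we find

$$\langle N_r\rangle\le Cr\,\tilde q^{\,r-1/2}\langle1\rangle,\qquad n\langle N_n\rangle\le Cn^2t^{-1}\tilde q^{\,n-1/2}\langle1+L_0\rangle .$$

These bounds hold in each of the $d$ directions. Let

$$K=L_0-\tfrac12\sum_iN^i_{1/2}$$

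be the level carried by all oscillators other than the $\psi^i_{-1/2}$. Summing over $r\ge\frac32$, $n\ge1$ and $i$ gives

$$\langle K\rangle\le Ct^{-1}e^{-\pi/t}\,\big\langle1+\tfrac d2+K\big\rangle .$$

Choose $t_0\le\frac14$ so small that the prefactor is at most $1/(d+3)$. At $t=t_0$ we then have $\langle K\rangle\le\frac12\langle1\rangle$.

The kernel of $K$ is spanned by the $2^d$ states $u_I=\prod_{i\in I}\psi^i_{-1/2}|0\rangle$ with $I\subset\{1,\dots,d\}$, and $K\ge1$ on its orthogonal complement. The kernel therefore contributes at least half of $\langle1\rangle$, so that

$$\langle1\rangle\le2\sum_I\langle u_I|M|u_I\rangle=\sum_I\|\Delta u_I\|^2. \tag{17}$$

**The lowest fermion modes.** It remains to show that $\|\Delta u_I\|^2\le Cs$. This is a quantitative form of the Reeh-Schlieder argument that a local operator which kills the vacuum must vanish.

Work in real time on the strip with $\mathcal B$ at both ends, and regard $\psi$ and $\tilde\psi$ as functions of the time $\sigma$ on the left boundary. The fields are chiral. Hence the canonical variables on the slice at time $b$ are the $\psi(\sigma)$ with $b<\sigma<b+\pi$ and the $\tilde\psi(\sigma)$ with $b-\pi<\sigma<b$.

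Fix non-zero smooth functions $f_1,\dots,f_d\ge0$ supported in disjoint subintervals of $(0,1)$, with $f_i$ later than $f_{i'}$ whenever $i<i'$. Set $\chi_i=\int f_i\psi^i$ and $\tilde\chi_i=\int f_i\tilde\psi^i$. By the canonical anticommutation relations these operators have norm at most $C$. For $i<i'$ both $\chi_i$ and $\tilde\chi_i$ anticommute with $\tilde\chi_{i'}$. In the case of $\chi_i$ this is seen by choosing $b$ between the two supports.

With all products taken over $I$ in increasing order, we can therefore telescope and move each difference to the right:

$$\Big(\prod\chi_i-\prod\tilde\chi_i\Big)|0\rangle=\sum_{i\in I}\pm\prod_{i'<i}\chi_{i'}\prod_{i'>i}\tilde\chi_{i'}\;(\chi_i-\tilde\chi_i)|0\rangle. \tag{18}$$

The states $\psi^i_{-r}|0\rangle$ are the normalized $L_{-1}$ descendants of $\psi^i_{-1/2}|0\rangle$, and $M$ commutes with $L_{\pm1}$. With $\hat f(r)=\int d\sigma\, f(\sigma)e^{ir\sigma}$ it follows that

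$$\|(\chi_i-\tilde\chi_i)|0\rangle\|^2=2s_{ii}\sum_{r>0}|\hat f_i(r)|^2\le Cs.$$

So the vector (18) has squared norm at most $Cs$. Its component of energy $|I|/2$ is $\prod_{i\in I}\hat f_i(\frac12)\,\Delta u_I$, and the $\hat f_i(\frac12)$ are fixed non-zero numbers. Hence $\|\Delta u_I\|^2\le Cs$. Together with (16) and (17) this proves (14).

### 3.3 Local estimates

Let $h(x)$ be the lowest energy in $\mathcal H_x$. It serves as a measure of the squared distance from the probe to the brane. Since $\bar E\ge h(x)$ in (12), and $t_0\le\frac14$,

$$A_{1/2}(x,\tfrac12)\le C\,e^{-\pi h(x)/2}\,A_{1/2}(x,t_0). \tag{19}$$

We also need to bound closed-string couplings near $x$ by open-string traces near $x$. Let $Y$ be either $Z$ or $A_{1/2}$. By (10) and (11) it has an expansion

$$Y(x,t)=\sum_k\ \sum_{m=0,\frac12,1,\dots}y_m(k)\,e^{2\pi ik\cdot x}\,\tilde q^{\,k^2/2+m-c/24}.$$

For $Y=A_{1/2}$ in the direction $e$, the lowest coefficient is $y_0(k)=\nu\tau_e(k)/V$.

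The expressions in both channels are analytic for ${\rm Re}\,t>0$, so they agree there. Set $1/t=1+i\theta$ with $|\theta|\le1$. Then ${\rm Re}\,t\ge\frac12$ and $|t|\le1$, and positivity in the open channel gives $|Y(x,t)|\le C\,Y(x,\frac12)$.

Now convolve $Y(\cdot,t)$ with the Gaussian $(1-i\theta)^{-d/2}e^{-\pi x^2/(1-i\theta)}$, whose modulus is at most $e^{-\pi x^2/2}$. This multiplies the mode $k$ by $e^{-\pi(1-i\theta)k^2}$, turning $\tilde q^{\,k^2/2}$ into $e^{-2\pi k^2}$. Averaging over $\theta\in[-1,1]$ with weight $e^{2\pi i\theta(m-c/24)}$ then isolates the level $m$. We obtain

$$\Big|\sum_ky_m(k)\,e^{-2\pi k^2}e^{2\pi ik\cdot x}\Big|\le C\,e^{2\pi m}\int_{\mathbb R^d}dx'\,e^{-\pi(x-x')^2/2}\,Y(x',\tfrac12). \tag{20}$$

For $Y=Z$, multiply by $e^{-4\pi(m-c/24)}$ and sum over $m$. This gives

$$Z(x,\tfrac12)\le C\int_{\mathbb R^d}dx'\,e^{-\pi(x-x')^2/2}\,Z(x',\tfrac12). \tag{21}$$

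## 4 Tension and charge

### 4.1 Branes without stress

Suppose first that $s=0$. By (9) the boundary state obeys the Dirichlet gluing conditions, in both the NS-NS and the RR sector. These allow one Ishibashi state per momentum in each sector, and no winding. The component of $\mathcal B$ with momentum $k$ is therefore $\phi_+(k)$ times that of a D$p$ brane at the origin, plus $\phi_-(k)$ times that of an antibrane. Here $\phi_+(0)+\phi_-(0)=\nu$.

With Dirichlet gluing at both ends, $\mathcal H_x$ is a direct sum of Fock spaces. Each has a stretching vector $v$ and a ground state of parity $\pm$. Compare the two channels of the cylinder, with and without $(-)^F$, and cancel the oscillator contributions. For each sign this gives

$$\sum_{\text{Fock spaces of parity }\pm}e^{-\pi tv^2}=\frac{t^{-d/2}}V\sum_k\phi_\pm(k)\,e^{2\pi ik\cdot x}e^{-\pi k^2/t}. \tag{22}$$

The left-hand side is non-negative for all $x$. Thus $\phi_\pm(k)e^{-\pi k^2/t}$ is a positive-definite function of $k$, and so is its $t\to\infty$ limit. By Bochner's theorem $\phi_\pm$ is the Fourier transform of a finite positive measure $m_\pm$. Extending this measure periodically, the right-hand side of (22) becomes

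$$\int_{\mathbb R^d}dm_\pm(y)\,e^{-\pi t(x-y)^2}.$$

By uniqueness of the Laplace transform, $m_\pm$ is concentrated on countably many spheres around any given $x$, and each sphere has integer weight. A point is determined by its distances from $d+1$ affinely independent centres, so $m_\pm$ is concentrated on a countable set. Taking $x$ in this set shows that each point has integer weight. The total weight on the torus is $\nu$, so there are finitely many points. Hence $\mathcal B$ is a finite collection of branes and antibranes.

### 4.2 Non-compact transverse space

If $T^d$ is replaced by $\mathbb R^d$, then $V^{-1}\sum_k$ becomes $\int d^dk$. We say that a brane has finite tension if $\nu$ is finite and its couplings to closed strings are continuous functions of $k$. This is the case whenever the corresponding sources are integrable over the transverse space.

Sections 2 and 4.1 apply with this replacement. Letting $k\to0$ along $e$ in (7) gives $\tau_e(0)=0$ for every $e$, which is von Laue's theorem on the integrated stress of a static body [19]. Thus $s=0$, and statement (II) follows from section 4.1.

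### 4.3 Stressed branes are heavy

Return now to the torus, with $\ell\ge1$, and suppose that $s>0$. We must show that $\nu\ge\gamma\ell$.

**Choice of direction.** The matrix $s_{ij}$ has a unit eigenvector $e_0$ with eigenvalue at least $s/d$. Banaszczyk's transference theorem [20] states that if the shortest non-zero vector of $\Lambda$ has length $\ell$, then every point of $\mathbb R^d$ lies within a distance $d/(2\ell)$ of $\Lambda^*$. Pick $k_1\in\Lambda^*$ within this distance of $(d/\ell)\,e_0$, and set $e=k_1/|k_1|$ and $L=1/|k_1|$. The angle between $e$ and $e_0$ is at most $30^\circ$, so

$${\rm Re}\,\tau_e(0)\ge\frac{3s}{4d},\qquad L\ge\frac{2\ell}{3d}. \tag{23}$$

The map $\xi(x)=e\cdot x\ ({\rm mod}\ L)$ projects the torus onto a circle of length $L$. It takes the uniform measure to the uniform measure and does not increase distances. From now on $A_{1/2}$ refers to the direction $e$.

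**The brane extends around the circle.** For a number $w\ge1$, to be fixed shortly, define

$$\Sigma=\{\xi(x):\,h(x)\le w^2\},\qquad W=\{x\in T^d:\ {\rm dist}(\xi(x),\Sigma)\ge w\}.$$

The set $\Sigma$ is the shadow of the brane on the circle, and $W$ is the union of the slabs that lie far from it. We integrate (20), with $Y=A_{1/2}$ and $m=0$, over $x\in W$.

The Fourier modes of the indicator function of $W$ are multiples of $k_1$. By the conservation law (7) only $k=0$ survives in the integral of the sum on the left. The left-hand side is therefore at least $\nu|\tau_e(0)|\,{\rm vol}(W)/V$.

On the right we exchange the two integrals, so that $x'$ runs over the torus and $x$ over the lift of $W$ to $\mathbb R^d$. There are two cases.

- If $h(x')\le w^2$, then $|e\cdot(x-x')|\ge w$ for all $x$ in this lift, and the Gaussian integral is at most $Ce^{-\pi w^2/2}$.
- If $h(x')>w^2$, the Gaussian integral is at most $C$, and (19) supplies the factor $e^{-\pi w^2/2}$.

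Using (19) in both cases, and then (14), we arrive at

$$\nu\,|\tau_e(0)|\,\frac{{\rm vol}(W)}V\ \le\ Ce^{-\pi w^2/2}\int_{T^d}dx'\,A_{1/2}(x',t_0)\ \le\ Ce^{-\pi w^2/2}\,\nu s .$$

By (23) the factor $\nu s$ cancels, however small it may be. We can thus fix a numerical value of $w$ for which ${\rm vol}(W)\le V/2$. At least half of the circle then lies within a distance $w$ of $\Sigma$.

**Counting open strings.** Choose a maximal set of points $\xi_1,\dots,\xi_{\mathcal N}$ of $\Sigma$ with mutual distances at least one. The arcs of radius $w+1$ around them cover at least half of the circle, so

$$\mathcal N\ge\frac L{4(w+1)}. \tag{24}$$

Above each $\xi_a$ there is a point $x_a$ with $h(x_a)\le w^2$. The ground state of $\mathcal H_{x_a}$ has multiplicity at least one, and therefore $Z(x_a,\frac12)\ge e^{-\pi w^2}$.

Because $\ell\ge1$, all the lifts of the points $x_a$ to $\mathbb R^d$ have mutual distances at least one. The sum of the Gaussians centred on them is thus bounded by a numerical constant. Summing (21) over $a$ gives

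$$\mathcal N\,e^{-\pi w^2}\le C\int_{T^d}dx\,Z(x,\tfrac12)\le C\nu, \tag{25}$$

where the last step uses (10) and $\|S_0\|\le1$.

Equations (23), (24) and (25) together give $\nu\ge\gamma\ell$, with $\gamma$ a positive numerical constant. A brane with $\nu<\gamma\ell$ must hence have $s=0$, and section 4.1 completes the proof of (I). In particular

$$\boxed{\ T<\gamma\,T_\star\quad\Longrightarrow\quad T=(N_++N_-)\,T_{Dp},\qquad\rho=(N_+-N_-)\,\rho_{Dp}\ } \tag{26}$$

with $N_\pm$ non-negative integers and $T_{Dp}=\rho_{Dp}$ given by (1). Q.E.D.

### 4.4 Consequences and limitations

Once $\gamma T_\star>T_{Dp}$, eq. (26) implies that every brane obeys $T\ge T_{Dp}$, with equality only for a single brane or antibrane. This sharp bound does not follow from the BPS inequality, which says nothing about neutral objects. It shows that Polchinski's value is the minimum tension over all unitary superconformal boundary conditions on a large torus. By T-duality the same conclusions hold on any torus dual to a large one, with the D$p$ brane replaced by its image.

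The constant $\gamma$ can be extracted from the proof. We have not optimized it, and the value obtained in this way is very small. Statement (I) therefore gives no useful information about string-size tori such as those of [3]. Whether one may take $\gamma$ arbitrarily close to one as $\ell\to\infty$ remains open. So does the analogue of (I) for the bosonic string, because the proof of (14) used both worldsheet supersymmetry and the exclusion principle.
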